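\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\grid}{\mathbf{T}}

\title{Four-coloring near-Eulerian triangulations of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every surface $\Sigma$ and integer $k$, one can decide in polynomial time whether a precoloring of at most $k$ vertices extends to a 4-coloring of a triangulation of $\Sigma$ with at most $k$ vertices of odd degree. In particular, 4-colorability of Eulerian triangulations of any fixed surface is decidable in polynomial time. The planar case proves a conjecture of Dvořák, Moore, Seifrtová and Šámal on near-Eulerian-triangulations with a precolored outer face of bounded length.
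\end{abstract}

\section{Introduction}

A triangulation of a surface is \emph{Eulerian} if it has no vertex of odd degree. We study the complexity of 4-coloring these triangulations and the graphs that are close to them.

On a fixed surface, 3-colorability is NP-complete, while for five or more colors Thomassen~\cite{Tho} reduced the problem to testing for finitely many subgraphs. For four colors the complexity is open outside the sphere, and Fisk's triangulations with two odd vertices~\cite{Fisk78} show that no finite list of obstructions exists. Even for Eulerian triangulations, the known results are partial.
\begin{itemize}
\item Mohar~\cite{Moh} determined their chromatic number on the projective plane.
\item Hutchinson, Richter and Seymour~\cite{HRS} proved that on an orientable surface, they are 4-colorable if their representativity is large. On the torus, representativity 10 suffices by a result of Briański, Král', Lamaison and Shu~\cite{BKLS}. Nakamoto~\cite{Nak} described the exceptions of large representativity on non-orientable surfaces.
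\end{itemize}
Short non-contractible cycles lead to precoloring problems. Dvořák, Moore, Seifrtová and Šámal~\cite{DMSS} asked for a polynomial-time algorithm for Eulerian triangulations of every fixed surface, and began with the disk. A \emph{planar near-Eulerian-triangulation} is a plane graph whose inner faces are triangles and whose inner vertices have even degree. Building on~\cite{DKT}, they decide in linear time whether a precoloring of the outer cycle extends, provided that this cycle has bounded length and maps into one hexagon of the triangular grid. This covers cycles of length at most five, and 3-colored cycles whose vertices all have odd degree. They conjectured~\cite[Conjecture~3]{DMSS} that bounded length alone suffices for a polynomial-time algorithm. We prove this conjecture, and solve the problem on all surfaces.

\begin{theorem}\label{thm-main}
For every surface $\Sigma$ and integer $k$, there is a polynomial-time algorithm whose input is
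\begin{itemize}
\item a graph $G$ with a 2-cell drawing in $\Sigma$, such that at most $k$ vertices have odd degree and the non-triangular faces have total length at most $k$, and
\item a precoloring of at most $k$ vertices of $G$,
\end{itemize}
and which finds a 4-coloring of $G$ extending the precoloring or decides that there is none.
\end{theorem}

\begin{corollary}
For every $\ell$, it is decidable in polynomial time whether a precoloring of the outer face of a planar near-Eulerian-triangulation extends to a 4-coloring, if this face has length at most $\ell$.
\end{corollary}

\begin{corollary}
For every surface, 4-colorability of its Eulerian triangulations is decidable in polynomial time.
\end{corollary}

The exponent depends on $\Sigma$ and $k$. We have no explicit bound on it, since one step uses Higman's lemma~\cite{Hig}. In particular, we do not recover the linear running time in the special cases of~\cite{DMSS}.

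The algorithm follows the irrelevant vertex method of Robertson and Seymour~\cite{RS}. We show that if the treewidth exceeds a constant multiple of $\log n$, then two vertices can be identified without changing the answer. The logarithmic threshold is suggested by planar hyperbolic graphs, which have logarithmic treewidth~\cite{KMLWW}. We also use the description of colorings by maps to the triangular grid from~\cite{DMSS}, Fisk's nonsingular edges~\cite{Fisk77}, Hell's retraction onto a shortest cycle~\cite{Hell}, the reduction rules for Kuperberg's webs~\cite{Kup}, and curvature arguments from small cancellation theory~\cite{LS}.

The paper is organized as follows. Section~\ref{sec-hues} contains the definitions. In Section~\ref{sec-kempe}, we simplify a coloring outside a disk by Kempe changes. In Section~\ref{sec-pieces}, we prove a well-quasi-ordering property of patches with inner degrees at least six. These two tools are combined in Section~\ref{sec-diam} to recolor the outside of a quadrangulated disk. In Section~\ref{sec-irr}, we find the vertices to identify and prove Theorem~\ref{thm-main}.

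\section{Hues and palettes}\label{sec-hues}

Graphs have no loops but may have parallel edges. A \emph{coloring} is a proper coloring by the vertices of $K_4$. An \emph{instance} is a pair $(G,Z)$, where $G$ triangulates a closed surface and $Z$ is a set of \emph{frozen} vertices that includes all vertices of odd degree. Its \emph{complexity} is $|Z|$ plus the Euler genus. Throughout, all instances have complexity at most $\kappa$, and \emph{bounded} means bounded by a function of $\kappa$. A \emph{recoloring} of a coloring is a coloring of the same graph that agrees with it on $Z$.

A \emph{gallery} is a sequence of triangles in which consecutive ones share an edge. In a colored triangulation, an edge is \emph{singular} if the third vertices of its two triangles have the same color, and \emph{nonsingular} otherwise. An \emph{$ab$-edge} has ends of colors $a$ and $b$.

\begin{observation}[Fisk~\cite{Fisk77}]\label{obs-even}
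For all colors $a$ and $b$, a vertex of even degree is incident with an even number of nonsingular $ab$-edges.
\end{observation}
\begin{proof}
Let the vertex have color $a$, and let $c$ and $d$ be the other two colors. Number the neighbors cyclically. Give sign $+$ to the even ones of color $c$ and the odd ones of color $d$, and sign $-$ to the other neighbors of these colors. The sign changes exactly across the nonsingular $ab$-edges.
\end{proof}

A \emph{patch} is a connected plane graph whose inner faces are triangles. If its inner vertices have even degree, it has a proper 3-coloring by \emph{hues} $0,1,2$; for a disk, this is unique up to a permutation. A walk is \emph{two-hued} if it avoids some hue.

The grid $\grid$ has vertex set $\mathbb{Z}^2$, and two vertices are adjacent if their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. The vertex $(i,j)$ has hue $(i+j)\bmod 3$ and color $(i\bmod 2,j\bmod 2)$. We draw $\grid$ with equilateral triangles. Every patch with hues and a coloring has a homomorphism to $\grid$ preserving both~\cite[Theorem~7]{DMSS}; the proof allows parallel edges. A cycle with hues and colors is \emph{viable} if it has such a homomorphism. We need two properties of $\grid$.
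\begin{itemize}
\item The $ab$-edges form a family of parallel equidistant \emph{$ab$-lines}. The reflection in an $ab$-line preserves hues and exchanges the other two colors.
\item The vertices of hues $0$ and $1$ induce a hexagonal grid, which covers $K_4$. Its faces map to the closed walks $abcabca$, which we call \emph{hexagons}.
\end{itemize}

Every walk in $K_4$ lifts to the universal cover of $K_4$, the 3-regular tree. The \emph{diameter} of the walk is the diameter of its lift. A closed walk is \emph{null-homotopic} if its lift is closed. By the second property, a two-hued cycle is viable if and only if its walk of colors is homotopic to a product of conjugates of hexagons.

A \emph{palette} is an injective map from hues to colors. Two palettes are \emph{adjacent} if they differ on exactly one hue. The next fact, a form of which is used in~\cite{HRS,BKLS}, is immediate.

\begin{observation}\label{obs-pal}
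Assign a palette to each vertex of a graph with hues, so that adjacent vertices get equal or adjacent palettes. Evaluating each palette at the hue of its vertex gives a coloring.
\end{observation}

The \emph{angle} of a boundary vertex of a triangulated region is the number of triangles of the region at this vertex. The last two observations come from Euler's formula.

\begin{observation}\label{obs-gb}
If all inner vertices of a triangulated disk have degree at least six, then the sum of $3-\operatorname{angle}(v)$ over its boundary vertices $v$ is at least six. In particular, at least three angles are smaller than three.
\end{observation}

\begin{observation}\label{obs-cyc}
Cut the surface of an instance along $t>\kappa$ disjoint cycles. If one component is incident with all of them, then another one is a disk with no frozen vertex inside.
\end{observation}
\begin{proof}
The first component has Euler characteristic at most $2-t$. Hence at least $t-g>|Z|$ other components are disks, where $g$ is the Euler genus.
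\end{proof}

\section{Kempe changes outside a disk}\label{sec-kempe}

Let $\Delta$ be a closed disk in an instance, bounded by a cycle $\gamma$ and containing no frozen vertex. Its \emph{exterior} $S$ is obtained by deleting the interior of $\Delta$. A coloring of $S$ is \emph{viable} if it makes $\gamma$ viable with the hues of $\Delta$. The edges of $\gamma$ are regarded as neither singular nor nonsingular. An \emph{exit} is an incidence between a vertex of $\gamma$ and a nonsingular edge of $S$.

A \emph{territory} is a union of triangles of $S$ that is connected by galleries and contains an edge of $\gamma$. It is \emph{clean} if it contains no nonsingular edge; then all its triangles have the same three colors. It contains an exit if it contains the edge of this exit.

\begin{lemma}\label{lem-kempe}
There is $c=c(\kappa)$ with the following property. For any pairwise vertex-disjoint territories, every viable coloring $\varphi$ of $S$ has a viable recoloring $\varphi'$ such that
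\begin{itemize}
\item[(a)] $\varphi'$ has at most $c$ exits, and all but at most $c$ territories are clean;
\item[(b)] every exit of $\varphi'$ outside the territories is an exit of $\varphi$, and a territory with no exit of $\varphi$ has at most one exit of $\varphi'$.
\end{itemize}
\end{lemma}
\begin{proof}
Among the viable recolorings satisfying (b), choose $\varphi'$ with the fewest nonsingular edges outside the territories, and subject to this, with the fewest nonsingular edges.

We assign a pair of colors to each territory $T$ that is not clean. If $T$ has an exit, we take the colors of its edge. Otherwise, take a shortest gallery in $T$ from a triangle with a side on $\gamma$ to a triangle with a nonsingular side, and assign the colors $ab$ of that side. All triangles of the gallery have the same colors, so their $ab$-edges form a connected graph meeting $\gamma$. Let the \emph{lead} of $T$ be a shortest path of $ab$-edges in $T$ from $\gamma$ to an end of a nonsingular $ab$-edge of $T$.

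Fix a pair $ab$. Let $H$ consist of the nonsingular $ab$-edges and the leads with this pair, and let $n$ be the number of incidences between edges of $H$ and vertices of $\gamma$. It suffices to bound $n$. Call the components of $S\setminus H$ \emph{regions}, and call a region \emph{free} if it contains no frozen vertex.

The closed gallery that runs around $\gamma$ in $S$ crosses $H$ exactly $n$ times, which divides it into $n$ \emph{stretches}. By viability, it maps to a closed gallery in $\grid$. The image of a stretch starts and ends on $ab$-lines and crosses none. Its \emph{weight} is its displacement perpendicular to these lines, in units of their spacing. The weights belong to $\{-1,0,1\}$ and sum to zero. The weight of a region is the total weight of its stretches.

We claim that no nonempty proper family of free regions has total weight zero. Otherwise, exchange the two colors different from $a$ and $b$ in these regions. This reflects the images of their stretches, so the new recoloring is viable. The edges that change between singular and nonsingular are exactly those of the frontier $D\subseteq H$ of the family. Thus (b) is preserved. The graph $D$ is nonempty and has even degree at all vertices outside $\gamma$. If $D$ has an edge outside the territories, the first minimized quantity decreases. Otherwise, $D$ has even degrees outside $\gamma$ within each territory separately. A lead is the only connection in $H\cap T$ between $\gamma$ and the rest of $H\cap T$, so $D$ contains no edge of a lead. Hence the second quantity decreases. This proves the claim.

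Contract $\Delta$ to a point. Then $H$ becomes a graph whose faces are the regions and in which this point has degree $n$. By Observation~\ref{obs-even}, its other non-frozen vertices have degree at least two. Euler's formula gives at least $n/2-2\kappa$ free regions that are disks. If such a disk has at most one stretch, then its weight is zero: the disk maps to $\grid$, and the rest of its boundary is a walk of $ab$-edges, which stays on one $ab$-line.

Suppose that $n$ is large. By the claim, each free disk has at least two stretches, and so all but at most $12\kappa$ stretches lie in free disks with exactly two. These disks have weights in $\{\pm1,\pm2\}$, whose sum has absolute value at most $12\kappa$. Hence each sign occurs at least twice, and two or three of the weights sum to zero. This contradicts the claim.
\end{proof}

\section{Pieces}\label{sec-pieces}

A \emph{half-plane} is a locally finite triangulation of the closed upper half-plane in which inner vertices have even degree at least six and boundary vertices have angle at least three. Let $L_0$ be its boundary. By Observation~\ref{obs-gb}, no edge outside $L_0$ has both ends in $L_0$, and two edges from a vertex outside $L_0$ to $L_0$ always bound a triangle with an edge of $L_0$. Hence the triangles meeting $L_0$ form a strip, whose upper side is a two-way infinite path $L_1$. Each vertex of $L_1$ has angle two or three in this strip, so the part above $L_1$ is again a half-plane. Repeating this gives \emph{layers} $L_0,L_1,\ldots$

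The \emph{children} of a vertex of $L_i$ are its neighbors in $L_{i+1}$. The first and the last child are \emph{shared} with its neighbors in $L_i$, and the others are \emph{private}. A private child has angle two below its layer and at least four above it, so it has a private child of its own. A \emph{ray} from a vertex $z$ goes to a private child of $z$, and from there always to the leftmost private child. At each of its vertices other than $z$, a ray has angle three on the left and an odd angle at least three on the right.

A \emph{sector} with \emph{apex} $z$ is the region between two rays from $z$ whose angle at $z$ is a positive multiple of four. It is itself a half-plane. The \emph{fin} is the graph on $\{0,1,2,\ldots\}$ in which numbers differing by one or two are adjacent.

\begin{lemma}\label{lem-fin}
A sector has a homomorphism to the fin that maps each of its two rays to the path $0,2,4,\ldots$
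\end{lemma}
\begin{proof}
Consider the layers of the sector as a half-plane. At a vertex of $L_i$ with $i\ge1$, the angle above is at least the angle below and has the same parity. Thus the fan of triangles above the vertex can be folded onto the fan below it, with the first triangle going to the first and the last to the last. These foldings agree on common triangles, so they map the strip above $L_i$ to the strip below it and fix $L_i$. By composing them, we retract the sector to its first strip.

In this strip, the fan at the $j$-th vertex after $z$ on either ray has an odd number of triangles, at least three. Fold it in the same way onto the fan with center $2j$ and rim $2j-2,2j-1,2j+1,2j+2$. The fan at $z$ has an even number of triangles, and we fold it onto the triangle $012$.
\end{proof}

An \emph{$r$-piece} is a patch with hues and a coloring, whose boundary consists of a path $P$ of length at most $r$ (the \emph{base}) and a walk $\alpha$ between the ends of $P$ (the \emph{free side}), such that
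\begin{itemize}
\item every vertex of $\alpha$ has hue $0$ or $1$ and is at distance at most $r$ from $P$;
\item every inner vertex has degree at least six, and every vertex of $P$ not on $\alpha$ has angle at least three.
\end{itemize}
An $r$-piece $X'$ \emph{imitates} an $r$-piece $X$ if $X'$ has a coloring with the following properties. It agrees with the given coloring of $X'$ on the base, and its walk of colors on the free side arises from that of $X$ by inserting null-homotopic closed walks of diameter at most $2r$.

\begin{lemma}\label{lem-wqo}
Every infinite sequence of $r$-pieces has an infinite subsequence in which each term imitates all earlier terms.
\end{lemma}
\begin{proof}
We first encode a piece by a tree. Take a half-plane with all boundary angles six and all inner degrees eight, and glue a segment of its boundary to $\alpha$. The result is a half-plane with $P\subset L_0$. Call the vertices, edges and triangles of the piece \emph{real}, and the others \emph{virtual}. A real vertex not on $\alpha$ has real children, so all real vertices lie in $L_0,\ldots,L_r$. Moreover,
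\begin{quote}
$(*)$ the real part of a ray from a real vertex is an initial segment.
\end{quote}
Indeed, a part of the ray that leaves the piece and returns would bound, with a part of $\alpha$, a disk with at most two angles smaller than three.

Take the ray through the first private child of the left end of $P$, and the ray through the last private child of its right end. Both start with virtual edges, so the piece lies between them. For $1\le i\le r+1$, cut the part of $L_i$ between these rays at all private children, obtaining paths that we call \emph{segments}. We regard $P$ as a segment as well. Each segment $\sigma$ of $L_i$ with $i\geq 1$ lies above a unique segment $\sigma^*$ of $L_{i-1}$, between the rays through the ends of $\sigma^*$. This defines an ordered tree of height $r+1$ with root $P$. The inner vertices of $\sigma$ are the shared children of distinct edges of $\sigma^*$, so segments have length at most $2r+1$. A segment other than $P$ with no inner vertex is \emph{plain}; it joins two private children of one vertex.

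Label $\sigma$ by the following information:
\begin{itemize}
\item the complex formed by $\sigma$, $\sigma^*$, the edges and triangles between them, and the continuations up to $L_{r+1}$ of the rays through the ends of $\sigma$, together with its left-to-right order, its hues, its real part and the colors of this part;
\item the position of $\sigma$ among its siblings and the number of these siblings, both modulo four.
\end{itemize}
Label the root by $P$ and its two bounding rays in the same way. There are finitely many labels. By Higman's lemma~\cite{Hig}, applied once for each level, ordered trees of height $r+1$ with finitely many labels are well-quasi-ordered by embeddings that preserve the root, the parent relation, the order and the labels. So it suffices to show that if the tree of $X$ embeds in the tree of $X'$, then $X'$ imitates $X$.

Consider a segment $\sigma^*$ in the image of the embedding. Each of its edges has exactly one shared child, and the labels record which segment contains it. Hence all segments directly above $\sigma^*$ that are missed by the embedding are plain. Each maximal run of them has length divisible by four, and so, with everything above it, forms a sector. The apex is real, since the number of children of a virtual vertex of $\sigma^*$ is determined by the labels. The labels also show that the two rays of the sector have real parts of the same length and with the same colors. If we delete the interiors of all these sectors from $X'$ and identify the two rays of each, we obtain $X$ with its coloring.

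By $(*)$, the boundary of such a sector $Q$ meets $X'$ in a path. Therefore the free side of $X'$ passes through $Q$ once, along a walk $\alpha_Q$ between the last real vertices of the two rays. The free side of $X'$ arises from that of $X$ by inserting the walks $\alpha_Q$.

Color the vertices $0,2,4,\ldots$ of the fin as the real part of the rays of $Q$, for as long as this part lasts. Then color the rest of the fin in increasing order; each vertex has at most three colored neighbors at its turn. Recolor the real part of $Q$ through the homomorphism of Lemma~\ref{lem-fin}. This changes no color on the rays. The hues of $Q$ correspond to the residues modulo three in the fin, and any two residue classes induce a path. Hence $\alpha_Q$ maps to a closed walk in a path, and its new walk of colors is null-homotopic. Every real vertex of $Q$ is joined to the apex by a path in $Q$ of length at most $r$, so this walk has diameter at most $2r$. Doing this in all the sectors gives the required coloring of $X'$.
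\end{proof}

\section{Null-homotopic colorings of small diameter}\label{sec-diam}

In this section we prove the main tool for quadrangulated disks. The disk is represented by a single uncolored vertex $o$.

\begin{theorem}\label{thm-diam}
There is $m=m(\kappa)$ with the following property. Let $(G,Z)$ be an instance, let $o\notin Z$ be a vertex, and let $\gamma$ be the closed walk around $o$. If $\varphi$ is a coloring of $A=G-o$ such that $\varphi(\gamma)$ is null-homotopic, then $\varphi$ has a recoloring $\varphi'$ such that $\varphi'(\gamma)$ is null-homotopic and has diameter at most $m$.
\end{theorem}

We call the situation \emph{reduced} if every non-frozen vertex of $A$ has degree at least two in $A$, and has degree at least six if it is not on $\gamma$.

\begin{lemma}\label{lem-red}
It suffices to prove Theorem~\ref{thm-diam} in the reduced case.
\end{lemma}
\begin{proof}
Consider the dual cubic map, and mark a point in each frozen region. We modify the map so that the region $o$ stays intact and each unmarked region keeps an even number of corners. Regions need not remain disks, and closed curves without vertices may appear.

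Suppose that a region $R$ is an unmarked disk with at most four sides, distinct from $o$ and not adjacent to it. If it has four sides, two opposite neighbors have the same color, and we erase the two sides separating $R$ from them. If it has two sides, we erase one, and if it is bounded by a curve without vertices, we erase the curve. We suppress the vertices of degree two and give the merged region the color of the neighbors. Every coloring of the new map yields a coloring of the old one with the same colors at the marks and around $o$, since $R$ sees at most three colors. Repeat this as long as possible.

Let $W$ be the component of the resulting cubic graph that contains the boundary of $o$. A face of $W$ that is an unmarked disk contains no other component, since by Euler's formula an innermost one would bound a region with fewer than six sides. Replace each of the other faces of $W$ by disks, one for each boundary circle, and freeze these disks with the colors that appear along the circles. Replacing a face that is not a disk and has $j$ boundary circles lowers the Euler genus by at least $j$. Thus the dual of $W$ is an instance of complexity at most $\kappa$, in which the non-frozen vertices of $A$ outside $\gamma$ have degree at least six. Its recolorings give recolorings of the original instance with the same colors along $\gamma$.

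Finally, repeatedly delete from $A$ the non-frozen vertices of degree one, each together with its two triangles at $o$. If a single vertex remains, the claim is trivial. The deleted trees can be restored using two colors each. This keeps the walk null-homotopic and increases its diameter by at most two.
\end{proof}

An edge of $\gamma$ is \emph{thin} if both of its triangles contain $o$, and \emph{thick} otherwise. Thus $\gamma$ traverses a thick edge only once.

\begin{lemma}\label{lem-many}
There are bounded $N$ and $\rho$ such that Theorem~\ref{thm-diam} holds in the reduced case whenever some $N$ thick edges are pairwise at distance more than $\rho$ in $A$.
\end{lemma}
\begin{proof}
Let $\gamma=u_1u_2\ldots$ Insert a collar between $A$ and $o$: add a cycle $\gamma'=u_1'u_2'\ldots$ around $o$, the edges $u_iu_i'$, and a vertex of degree four in each of the resulting quadrangles. Give $u_i'$ the color of $u_{i+1}$, and color the vertices of degree four. This is a viable coloring of the exterior of the disk bounded by $\gamma'$.

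For each of the $N$ edges $e$, take as a territory the triangles of this exterior incident with vertices at distance at most $\rho/2-2$ from $e$. Apply Lemma~\ref{lem-kempe} and restrict the result to $A$. The walk of colors on $\gamma'$ turns back at every vertex without an exit, so it has diameter at most $c+1$. In any coloring of the collar, each quadrangle has two opposite vertices of the same color. Hence the walk $w$ of colors on $\gamma$ has diameter at most $c+3$ and is homotopic to a product of conjugates of hexagons. There are finitely many such homotopy classes, so the number of factors and their lengths can be taken bounded.

All but at most $c+\kappa$ territories are clean and contain no frozen vertex. In each of them, use the three colors as hues, so that $\gamma$ traverses $e$ from a vertex $b$ of hue $0$ to a vertex $b'$ of hue $1$. Let $B$ be the subgraph of $A$ induced by the vertices of hues $0$ and $1$ in the territory. For at most $\kappa$ of these territories, $e$ lies on a cycle of length at most four in $B$. Otherwise, Observation~\ref{obs-cyc}, applied with the component containing $o$, shows that one such cycle bounds a disk whose inner vertices have degree at least six. All its angles are even, contrary to Observation~\ref{obs-gb}.

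We claim that in any remaining territory, we can recolor so as to insert into $w$, up to homotopy, any prescribed conjugate of a hexagon of bounded length. Let $p_0$ be the current palette, and let $p_0,\ldots,p_t$ be a sequence of consecutively adjacent palettes, where $t$ is bounded and $\rho$ is large compared with $t$. Give the palette $p_t$ to the vertices at distance at most six from $e$, the palette $p_{t-i}$ to those at distance $6+i$ for $i\le t$, and keep $p_0$ further away. By Observation~\ref{obs-pal}, this is a coloring. Next we use Hell's retraction, as in~\cite[Lemma~10]{DMSS}. Let $c_0=p_t(0)$ and $c_2=p_t(1)$, and let $c_1$ be the color not used by $p_t$. Give the color $c_{h\bmod 3}$ to each vertex at distance $h\le4$ from $b$ in $B-e$. The result is again a coloring, because $b'$ is at distance at least five.

The edges $p_i(0)p_i(1)$ of $K_4$ lift to a sequence of consecutively equal or incident edges $\epsilon_0,\ldots,\epsilon_t$ of the 3-regular tree. The new coloring of $B-e$ lifts to a homomorphism to the union of these edges and a path of length five attached to $\epsilon_t$. The same holds for the subgraphs of the territory in $A$ formed by the other two pairs of hues, with pendant edges in place of the path. Each passage of $\gamma$ through the recolored area is two-hued, since the collar is clean there. Consequently, the passages avoiding $e$ keep their homotopy classes. The passage through $e$ gains one loop: it follows $\epsilon_0,\ldots,\epsilon_t$, goes around the hexagon that starts with $p_t(0)p_t(1)$ and avoids $p_t(2)$, and returns. All passages have bounded diameter.

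By changing the color of hue $2$ when necessary, we can make $\epsilon_0,\ldots,\epsilon_t$ follow any walk in the tree, and choose either of the two hexagons at its end. Advancing by one more edge along this hexagon reverses its direction. This proves the claim.

The subwalks of $w$ between the territories are homotopic to walks of length at most $c+3$. Thus, for large $N$ and $\rho$, we can cancel the factors of $w$ one by one, using one territory for each. The final walk is null-homotopic and has bounded diameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-diam}]
By Lemmas~\ref{lem-red} and~\ref{lem-many}, we can assume that the situation is reduced, and that there is a nonempty set $Y\supseteq Z$ of bounded size such that the ends of all thick edges are at bounded distance from $Y$ in $A$. We first divide $\gamma$ into a bounded number of simple parts.

Fix a forest of shortest paths to $Y$ in $A$. For each occurrence on $\gamma$ of an end of a thick edge, take the corresponding edge from $o$ and continue along the forest to $Y$. Perturb these curves to be disjoint except at their ends. They form a graph with vertex set $Y\cup\{o\}$. By Euler's formula, all but a bounded number of its corners at $o$ belong to faces that are disks bounded by two curves. Merge consecutive faces of this kind, keeping at least one curve if there is any, and remove the triangles at $o$.

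We obtain a bounded number of patches with disjoint interiors, which we view as cut out of the surface. Each is bounded by a subwalk $\alpha$ of $\gamma$ and by a walk of bounded length along the forest, and its frozen vertices lie on the latter walk. Each has hues with $\alpha$ avoiding hue $2$, since we can give this hue to $o$. The rest of $\gamma$ consists of a bounded number of \emph{gaps}, each of which is a single thick edge or a walk of thin edges.

In each patch, choose a shortest path $P$ between the ends of $\alpha$, and subject to this, one with the fewest triangles between $P$ and $\alpha$. We claim that the part between $P$ and $\alpha$ is an $r$-piece, for a bounded $r$. An angle one at a vertex of $P$ not on $\alpha$ would allow us to shorten $P$, and an angle two would allow us to move $P$ towards $\alpha$. The inner vertices have degree at least six. The ends of the thick edges of $\alpha$ are joined to $P$ by short paths of the forest. Any other vertex of $\alpha$ outside $P$ is incident only with bridges of the piece. As there is no vertex of degree one outside $P$, it separates a thick edge from $P$, and so it lies on one of these short paths. This proves the claim.

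Call a vertex \emph{pinned} if it lies in $Y$, on the forest part of the boundary of a patch, on a base $P$, or at the end of a gap. There is a bounded number of pinned vertices. An unpinned vertex $u$ of a gap lies in no patch and is incident only with thin edges. Indeed, if $u$ were incident with a triangle of $A$, it would be an end of a thick edge, and hence would lie in a patch or at the end of a gap; and a vertex in both a patch and a gap is pinned. The thin edges do not separate the surface, so they form a graph with at most $\kappa$ independent cycles. The subgraph formed by the thin edges of the gaps has no unpinned vertex of degree one. Thus it has a bounded number of vertices of degree at least three, and we pin them as well. This subgraph now consists of a bounded number of \emph{threads}: paths or cycles with pinned ends, whose other vertices are unpinned and have degree two in $A$.

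Therefore $\gamma$ is a concatenation of a bounded number of free sides of $r$-pieces, traversals of threads, and single edges, all with pinned ends. The pieces outside their bases and the threads outside their ends can be recolored independently of each other.

Suppose that no $m$ works. Then there is an infinite sequence of such instances in which the least achievable diameter tends to infinity. Pass to a subsequence in which the pattern of the concatenation is the same, including the pairing and directions of the traversals of threads and the colors of the ends of all parts. We can also assume that corresponding threads have non-decreasing lengths of the same parity. By Lemma~\ref{lem-wqo}, we can further assume that every piece imitates the corresponding piece of the first instance.

In each later instance, color the pieces accordingly. Color each thread as in the first instance, and then alternate its last two colors. The resulting walk on $\gamma$ arises from that of the first instance by inserting null-homotopic closed walks of diameter at most $2r$. It is null-homotopic, and its diameter exceeds that of the first instance by at most $4r$. This is a contradiction.
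\end{proof}

\section{Irrelevant edges}\label{sec-irr}

An edge of an instance is \emph{irrelevant} if every coloring has a recoloring in which this edge is singular.

A \emph{mesh of size $N$} is a subdivided wall in $G$ whose bricks bound disks that together form a disk with no frozen vertex. We identify this disk with a plane region containing $[0,N]^2$, so that the bricks are convex, regularly arranged, and of diameter at most one. In particular, each triangle of $G$ in the mesh has diameter at most one. The \emph{box} of a rectangle is the disk formed by the bricks that meet it. We fix hues in the mesh. A mesh is \emph{tidy} if its disk contains no cycle of length two, and every two-hued 4-cycle in it encloses exactly one vertex. In a tidy mesh, all inner vertices have degree at least four, and a vertex of degree at least six is not enclosed by any cycle of length less than six that avoids its hue.

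We find irrelevant edges in two complementary situations.

\begin{lemma}\label{lem-quad}
There is $C=C(\kappa)$ with the following property. Suppose that a tidy mesh in an $n$-vertex instance contains a square of side $R\ge C\log n$ in which all vertices of hue $2$ have degree four. If $x$ is a vertex of hue $2$ within distance one of the center of the square, then the edges at $x$ are irrelevant.
\end{lemma}
\begin{proof}
Let $m$ be given by Theorem~\ref{thm-diam}, and choose $\lambda>1$ with $\lambda^{2m}<1+1/m$. Let $B$ be the graph formed by the edges in the square between hues $0$ and $1$. Give each edge of $B$ the weight $\lambda^{-s}$, where $s$ is its Euclidean distance from $x$. Let $\gamma$ be a cycle of $B$ of minimum weight that encloses $x$, and let $\Delta$ be the disk it bounds.

Some cycle of $B$ encloses $x$ at distance at least $R/4$: take the boundary of a suitable box and bypass its vertices of hue $2$. Hence $\gamma$ has weight at most $n\lambda^{-R/4}$. For large $C$, it follows that $\gamma$ is at distance more than $m+2$ from $x$.

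Let $Q$ be a path in $B\cap\Delta$ of length $q\le m$ that meets $\gamma$ exactly in its ends. Let $\beta$ be the arc of $\gamma$ that $Q$ separates from $x$. The weight of $\beta$ is at most that of $Q$, by the choice of $\gamma$. If an end of $Q$ is at distance $s$ from $x$ and $\beta$ is longer than $Q$, this gives
$$(q+1)\lambda^{-s-m}\le q\lambda^{-s+m},$$
contrary to the choice of $\lambda$. So $\beta$ is not longer than $Q$.

Now consider a coloring $\varphi$ of $G$. The inner faces of $B\cap\Delta$ are quadrangles with a vertex inside, so each has two opposite vertices of the same color. Thus $\varphi(\gamma)$ is null-homotopic. Replace the interior of $\Delta$ by a single vertex $o$, which preserves the parities of degrees, and apply Theorem~\ref{thm-diam}. We obtain a recoloring of the exterior whose walk on $\gamma$ lifts to a homomorphism $f$ from $\gamma$ to the 3-regular tree, with image of diameter at most $m$.

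Let $a$ and $a'$ be two opposite neighbors of $x$, and let $B'$ be obtained from $B\cap\Delta$ by identifying them. The map $f$ does not increase distances measured in $B'$. Indeed, a path of length at most $m$ between vertices of $\gamma$ avoids $a$, and by the bound on $\beta$ it can be replaced by a walk along $\gamma$ that is no longer.

It follows that $f$ extends to a homomorphism from $B'$ to the tree; compare~\cite[Lemma~23]{DMSS}. To add a vertex $u$ to the domain, consider the balls with centers $f(y)$ and radii $d_{B'}(u,y)$, for all $y$ already in the domain. They pairwise intersect, so they have a common vertex. If this vertex has the wrong parity, then its neighbors lie in all the balls too. So we can choose $f(u)$ in all the balls and with the right parity.

Projecting to $K_4$ gives a coloring of $B\cap\Delta$ in which $a$ and $a'$ have the same color. Each quadrangle uses at most three colors, so this extends to the vertices of hue $2$. The two edges at $x$ whose triangles have third vertices $a$ and $a'$ are then singular.
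\end{proof}

\begin{lemma}\label{lem-generic}
There is $N_0=N_0(\kappa)$ with the following property. Suppose that in a tidy mesh of size $N_0$, every unit square with integer corners contains vertices of degree at least six of all three hues. Then the edges within distance one of the center are irrelevant.
\end{lemma}
\begin{proof}
Let $c\ge1$ be given by Lemma~\ref{lem-kempe}, let $L$ be a large constant, and let $N_0=10(c+1)L$. Consider a coloring of $G$. Let $\Delta_0$ be the box of the central square of side $3(c+1)L$. The coloring of its exterior is viable.

Apply Lemma~\ref{lem-kempe} to $c+1$ disjoint vertical strips of width $2L$ and height $(c+3)L$ that stand on the top side of $\Delta_0$. One of them becomes clean. Let $K$ be a box of width $L$ and height $(c+2)L$ standing on $\Delta_0$ in the middle of this strip. The coloring of the exterior of $\Delta_1=\Delta_0\cup K$ is viable and has no exits at the vertices of $K$.

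For $j=1,\ldots,c+1$, take the square band of width ten that surrounds $\Delta_0$ at distance $jL$, and remove its part inside $K$. Apply Lemma~\ref{lem-kempe} to $\Delta_1$ and these territories. Some band becomes clean. Let $\Delta_2$ be the union of $\Delta_1$ and the region enclosed between $\Delta_1$ and this band. The coloring of the exterior of $\Delta_2$ is viable. By part (b) of the lemma, its exits lie on the two vertical sides of $K$, one at most in each band beyond the clean one. It remains to extend this coloring to $\Delta_2$ with a single palette on $\Delta_0$.

The gallery around $\Delta_2$ maps to a closed gallery in $\grid$, which moves to a new triangle only at the exits. Fill this closed gallery by a van Kampen diagram over the hexagonal tiling dual to $\grid$, and take the dual of the diagram. This is a \emph{picture}: a plane graph in a disk, with one end at each exit and with inner vertices of degree six. Its faces are labeled by palettes, which are the given ones along the boundary and are adjacent across each edge. Around each inner vertex we see the six palettes that give one fixed color to some hue, which we call the hue of this vertex.

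Up to scaling by $L$ and moving the exits by a constant distance, only finitely many configurations arise. Fix one picture for each. If $L$ is large, we can draw the picture in the part of $K$ above the clean band, so that its inner vertices are far from each other and from the boundary. By the assumption, we can place each inner vertex at a vertex of $G$ of the same hue and of degree at least six. We can also ensure that up to distance $30$ from an inner vertex, the picture consists of six straight lines at equal angles, and that elsewhere its edges are at distance more than two from each other. Give each vertex of $\Delta_2$ the palette of a face containing it. This agrees with the coloring of the boundary and is constant on $\Delta_0$. By Observation~\ref{obs-pal}, the colors are proper except within distance three of the inner vertices of the picture.

We now repair the coloring near such a vertex $v$, say of hue $2$. Let $D$ be the box of the square of side $32$ centered at $v$, and let $B$ be its subgraph on hues $0$ and $1$. The vertices of hue $2$ keep their common color, and we denote the other colors by $\mathbb{Z}_3$. Lift $B$ to a graph $\tilde B$ in the universal cover of $D\setminus\{v\}$, and number the lifts of the six faces consecutively by integers. For a vertex $y$ in the face number $s$, let $h_0(y)\in\{s,s+1\}$ have the parity of the hue of $y$. After renaming the colors, $y$ has color $h_0(y)\bmod3$. The generating deck transformation adds six to $h_0$.

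We claim that $|h_0(y)-h_0(y')|\le d_{\tilde B}(y,y')$ whenever $y$ and $y'$ lie over the boundary of $D$. Project a path between them to $B$, and decompose the projection into cycles, edges traversed back and forth, and paths that meet the boundary only in their ends. A cycle contributes to the change of $h_0$ only if it encloses $v$. It then contributes $\pm6$, and its length is at least six since the mesh is tidy. Along a path that stays at distance more than three from $v$, the function $h_0$ changes by one at each step. Any other of the paths has length at least $20$. It is homotopic to an arc of the boundary, so it contributes at most eight. This proves the claim.

Let $h(u)$ be the minimum of $h_0(y)+d_{\tilde B}(u,y)$ over the vertices $y$ lying over the boundary of $D$. By the claim, $h$ is finite and agrees with $h_0$ over the boundary. It changes by exactly one along each edge, and the deck transformation adds six to it. Hence $h\bmod3$ defines a proper 3-coloring of $B$ that agrees with the previous colors on the boundary of $D$. Doing this at every inner vertex of the picture finishes the proof.
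\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Try all proper colorings of the vertices incident with non-triangular faces that are consistent with the precoloring. In a face of length at least four, add a chord between two vertices at distance two along the boundary if their colors differ, and repeat. If a non-triangular face remains, its boundary uses two colors, and we join a new vertex of a third color to all its corners. This does not affect extendability. Freeze all colored vertices and all vertices of odd degree. We obtain an instance whose complexity $\kappa$ is bounded in terms of $\Sigma$ and $k$. Let $n$ be its number of vertices, and let $R=\lceil C\log n\rceil$.

We use the following result of Demaine and Hajiaghayi~\cite{DH}, in the algorithmic form of Demaine, Hajiaghayi and Kawarabayashi~\cite{DHK}. For a graph on a fixed surface and an integer $h$, one can find in polynomial time either a tree decomposition of width $O(h)$ or a subdivided wall of height $h$. Apply it with $h$ a sufficiently large constant multiple of $N_0R$. In the first case, dynamic programming solves the problem in time $4^{O(\log n)}n$.

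In the second case, take $2\kappa+1$ subwalls that are far from each other and from the perimeter. At least $\kappa+1$ of them have no frozen vertex. In one of these, every brick bounds a disk that is a face of the wall and contains no frozen vertex. Otherwise, choosing one offending brick from each would contradict Observation~\ref{obs-cyc}, since the rest of the wall is connected. Thus we find a mesh of size $N_0R$.

If the mesh has a cycle of length two, delete its interior and one of its edges. If it has a two-hued 4-cycle enclosing more than one vertex, replace the interior by a single vertex of degree four. The hues show that the degrees remain even. These operations do not change the answer. Indeed, a coloring of a 2-cycle extends inside according to the hues. A viable coloring of a two-hued 4-cycle gives the same color to two opposite vertices. Conversely, any such coloring extends inside: color the inner vertices according to their hues, using for the third hue a color that does not appear on the cycle.

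Suppose now that the mesh is tidy, and divide it into $N_0^2$ squares of side $R$. If in some square all vertices of some hue have degree four, Lemma~\ref{lem-quad} gives an irrelevant edge. Otherwise, we scale the coordinates by $1/R$ and obtain one from Lemma~\ref{lem-generic}. The third vertices of the two triangles at this edge have the same hue, so they are not adjacent, and they are distinct since the mesh is tidy. Delete the edge, identify these two vertices across the resulting quadrangle, and merge its sides in pairs. We obtain a triangulation of the same surface in which all non-frozen vertices still have even degree. Its colorings correspond to the colorings in which the deleted edge was singular, so the answer is unchanged.

Each step takes polynomial time and decreases the number of vertices. A coloring of the final graph is turned into a coloring of $G$ by undoing the steps.
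\end{proof}

Let us remark that a different route to the disk case was proposed in~\cite[Conjecture~4]{DMSS}. That conjecture asserts that viable precolorings always extend if the bipartite graph formed by two of the hues has many distant long faces that are not cut off by short closed walks. It needs a further hypothesis, already for outer cycles of length six. Take a 2-connected bipartite plane graph of girth six with outer cycle $x_1\ldots x_6$, with many pairwise distant faces, and with an inner face incident with $x_1,\ldots,x_4$. Add a vertex to each inner face, joined to its whole boundary. The precoloring $1,2,3,4,3,2$ is null-homotopic and hence viable, but one of the added vertices sees all four colors.

We do not know whether the exponent in Theorem~\ref{thm-main} can be made independent of $\Sigma$ and $k$.

\end{document}
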